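# The sharp Dini condition for comparing gradients of single layer potentials with Riesz transforms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Molero, Mourgoglou, Puliatti and Tolsa proved that $1+\|T_\mu\|\approx1+\|\mathcal R_\mu\|$, where $T_\mu$ is the gradient of the single layer potential of $-\operatorname{div}A\nabla$ and $\mathcal R_\mu$ is the Riesz transform. They assume a double Dini condition on the mean oscillation of $A$. We prove $\|T_\mu\|\approx\|\mathcal R_\mu\|$ under a single Dini condition, imposed only at points of $\operatorname{supp}\mu$. Elsewhere $A$ may be merely measurable. The result is scale invariant, includes the plane, and needs no growth assumption on $\mu$. It is sharp: for every concave modulus of continuity that is not Dini, both inequalities fail.

## 1. Introduction

Let $n\ge1$ and $d=n+1$. Let $A$ be a real, measurable, possibly non-symmetric $d\times d$ matrix on $\mathbb R^d$ with
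$$A\xi\cdot\xi\ge\Lambda^{-1}|\xi|^2,\qquad |A\xi|\le\Lambda|\xi|.\tag{1.1}$$
Let $\Gamma$ be the fundamental solution of $L=-\operatorname{div}A\nabla$, and put $K(x,y)=\nabla_x\Gamma(x,y)$. For a kernel $\Phi$, a Radon measure $\mu$ and a bounded compactly supported $f$, write
$$[\Phi]_tf(x)=\int_{|x-y|>t}\Phi(x,y)f(y)\,d\mu(y).$$
Operator norms are taken on $L^2(\mu)$ unless a subscript indicates another measure. Set $\|T_\mu\|=\sup_{t>0}\|[K]_t\|$. Define $\|\mathcal R_\mu\|$ in the same way with the kernel $(x-y)/|x-y|^d$.

Write $\langle f\rangle_B$ for the Lebesgue average over $B$, and put
$$A_{x,t}=\langle A\rangle_{B(x,t)},\qquad \omega(x,t)=\langle|A-A_{x,t}|\rangle_{B(x,t)},\qquad \omega_A(t)=\sup_{x\in\mathbb R^d}\omega(x,t).$$

### Previous results

For Hölder coefficients, the geometry behind the boundedness of $T_\mu$ was studied by Conde-Alonso, Mourgoglou and Tolsa [CMT] and by Prat, Puliatti and Tolsa [PPT]. To my knowledge, the best comparison theorem is the following.

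**Theorem ([MMPT, Theorem 1.1]).** *Let $n\ge2$ and suppose that*
$$\int_0^1\omega_A(t)\log\frac1t\,\frac{dt}t<\infty,\qquad\int_1^\infty\omega_A(t)\,\frac{dt}{t^n}<\infty.\tag{1.2}$$
*If $\mu$ has compact support and $\mu(B(x,r))\le c_0r^n$ for all $x,r$, then $1+\|T_\mu\|\approx1+\|\mathcal R_\mu\|$, with constants depending on $n$, $A$, $c_0$ and $\operatorname{diam}\operatorname{supp}\mu$.*

The later work of Merlo, Mourgoglou and Puliatti [MMP] also assumes the double Dini condition in (1.2). By contrast, $C^1$ regularity of solutions needs only $\int_0^1\omega_A(t)\,dt/t<\infty$, by Dong and Kim [DK2].

### New results

Put
$$D(x,r)=\int_0^r\omega(x,t)\,\frac{dt}t,\qquad D_\mu(r)=\sup_{x\in\operatorname{supp}\mu}D(x,r).$$
Call $x$ a *Dini point* if $D(x,1)<\infty$. At such a point, $K(x,y)$ exists classically for all $y\ne x$ (Lemma 3.2).

**Theorem A.** *Let $n\ge1$ and let $A$ satisfy (1.1). Let $\mu$ be a Radon measure without atoms, with $\operatorname{diam}\operatorname{supp}\mu\le R\in(0,\infty]$.*

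*(a) If $D_\mu(R)\le M<\infty$, then $\|T_\mu\|\le C(n,\Lambda,M)\|\mathcal R_\mu\|$.*

*(b) There is $\varepsilon_0=\varepsilon_0(n,\Lambda)>0$ such that, if $D_\mu(\kappa R)\le\varepsilon_0$ for some $\kappa\in(0,1]$, then*
$$C^{-1}\|\mathcal R_\mu\|\le\|T_\mu\|\le C\|\mathcal R_\mu\|,\qquad C=C(n,\Lambda,\kappa).$$

**Corollary 1.** *Suppose that $\int_0^1\omega_A(t)\,dt/t<\infty$. Then $\|T_\mu\|\approx\|\mathcal R_\mu\|$ for every Radon measure without atoms with $\operatorname{diam}\operatorname{supp}\mu\le R<\infty$. The constants depend only on $n,\Lambda,\omega_A,R$, and only on $n,\Lambda$ once $R$ is small enough.*

This removes the logarithm in (1.2), the additive constants, the growth hypothesis and the restriction $n\ge2$.

Theorem A goes further, because the supremum in $D_\mu$ is outside the integral and is taken only over $\operatorname{supp}\mu$. For example, it applies to compactly supported $\mu$ and $A=A'+A''$, where $A'$ is as in Corollary 1 and $A''$ is any measurable matrix with $|A''(z)|\le\varpi(\operatorname{dist}(z,\operatorname{supp}\mu))$ for a nondecreasing Dini function $\varpi$. Such an $A$ can have jumps arbitrarily close to $\operatorname{supp}\mu$, whereas (1.2) forces $A$ to have a continuous representative.

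**Corollary 2.** *Let $n\ge1$ and let $A$ satisfy (1.1).*

*(a) Let $\mu$ be $n$-Ahlfors regular with compact support, and suppose that $D_\mu(r)\le\varepsilon_0$ for some $r>0$. Then $\|T_\mu\|<\infty$ if and only if $\mu$ is uniformly $n$-rectifiable.*

*(b) Let $E$ be compact with $\mathcal H^n(E)<\infty$, and suppose that $\mathcal H^n$-almost every point of $E$ is a Dini point. If $\|T_{\mathcal H^n|_E}\|<\infty$, then $E$ is $n$-rectifiable.*

*(c) Let $\mu\neq0$ be a Radon measure. Suppose that $\mu$-almost every point is a Dini point at which the upper $n$-density of $\mu$ is positive and finite and the lower $n$-density is zero. Then $\|T_\mu\|=\infty$.*

Parts (b) and (c) require no uniformity in the Dini condition. The next theorem shows that the Dini condition is the exact threshold for each of the two inequalities.

**Theorem B.** *Let $n\ge1$. Let $\varpi:[0,\infty)\to[0,\infty)$ be continuous, nondecreasing and concave, with $\varpi(0)=0$ and $\int_0^1\varpi(t)\,dt/t=\infty$. For each of the following statements there are a symmetric matrix $A$, with $|A-I|\le\frac12$ and $|A(x)-A(y)|\le\varpi(|x-y|)$, and a compactly supported measure $\mu$, with $\mu(B(x,r))\lesssim r^n$, for which it holds.*

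*(i) $\mu$ is $n$-Ahlfors regular and $\|\mathcal R_\mu\|=\infty$, but $T_\mu=0$.*

*(ii) $\|\mathcal R_\mu\|<\infty$, but $\|T_\mu\|=\infty$.*

*In both examples $K(x,y)$ exists classically for $\mu$-almost every $x$ and all $y\ne x$.*

The measure in (ii) is not Ahlfors regular. I do not claim that the Dini condition is necessary for boundedness on uniformly rectifiable sets.

### Method and credits

In [MMPT], $K$ is compared with a constant-coefficient kernel. The relative error at distance $r$ contains the term $\int_0^r\omega_A\,dt/t$, and summing this over scales requires the second Dini condition. We show that this part of the error comes from a *matrix factor* depending only on $x$ and on the scale (Proposition 4.1). The factor has bounded variation across scales. Summation by parts therefore turns its contribution into truncated singular integrals with odd kernels.

The use of spherical harmonics (following [MT]), of the Dąbrowski–Tolsa theorem, and of mollified measures for absorption comes from [MMPT]. Lemma 3.2 is a Campanato iteration in the tradition of [Li, DK2]. Lemma 3.1 is in the spirit of small-volume estimates such as [CV]. The matrix factor is analogous to the dynamical system of [MM]. Lemma 5.1 is a quantitative form of David's growth argument [Da]. The examples use Gilbarg–Serrin matrices [GS], nested like neutral inclusions in composite materials, and an iteration of Avellaneda–Lin type [AL].

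## 2. Preliminaries

Implicit constants depend on $n$ and $\Lambda$, and also on $M$ when a bound $M$ is part of the hypotheses. Matrices carry the operator norm.

**Oscillation.** If $B(y,s)\subset B(x,r)$, then
$$|A_{y,s}-A_{x,r}|+\omega(y,s)\le3(r/s)^d\omega(x,r).\tag{2.1}$$
Together with $\omega\le2\Lambda$, this gives, for $r'\ge r$,
$$\sum_{k\ge1}\omega(x,2^{-k}r)\lesssim D(x,r),\qquad D(x,r')\le D(x,r)+2\Lambda\log(r'/r).\tag{2.2}$$
These quantities are the same for $A^T$. Write $L^T=-\operatorname{div}A^T\nabla$.

**Solutions.** If $Lu=0$ in a ball $B$ of radius $r$, the De Giorgi–Nash–Moser and Caccioppoli estimates give, for every constant $c$,
$$\sup_{B/2}|u-c|+r\langle|\nabla u|^2\rangle_{B/2}^{1/2}\lesssim\langle|u-c|\rangle_B.\tag{2.3}$$
They also give a scale-invariant Hölder estimate on $B/2$.

**The fundamental solution.** The function $\Gamma$ is continuous off the diagonal. In each variable it belongs to $W^{1,1}_{\rm loc}$, and to $W^{1,2}_{\rm loc}$ away from the pole. Moreover $L\Gamma(\cdot,y)=\delta_y$, and
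$$\phi(x)=\int\nabla_z\Gamma(x,z)\cdot A(z)\nabla\phi(z)\,dz\qquad(\phi\in C_c^\infty),\tag{2.4}$$
$$|\Gamma(x',y)-\Gamma(x,y)|+|\Gamma(y,x')-\Gamma(y,x)|\lesssim|x-y|^{1-n}\qquad(|x'-x|\le|x-y|/2).\tag{2.5}$$
For $n\ge2$, see [HK]. For $n=1$, see [AMT, DK1]. In the plane one may take $\Gamma(x,y)=\int_0^\infty(p_t(x,y)-1_{t>1}p_t(0,0))\,dt$, where $p_t$ is the heat kernel, and (2.5) follows from its Gaussian and Hölder bounds.

**Constant coefficients.** Let $\mathcal E$ be the compact convex set of constant matrices satisfying (1.1). For $\bar A\in\mathcal E$, put $S=((\bar A+\bar A^T)/2)^{-1/2}$. The operator $L_{\bar A}=-\operatorname{div}\bar A\nabla$ has fundamental solution $\Theta_{\bar A}(z)=(\det S)\Theta_I(Sz)$, where $\Theta_I$ is the Newtonian or logarithmic kernel. Its gradient is
$$H_{\bar A}(z)=\nabla\Theta_{\bar A}(z)=-\frac{\det S}{|\mathbb S^n|}\,\frac{S^2z}{|Sz|^d}.\tag{2.6}$$
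The map $\bar A\mapsto H_{\bar A}$ is Lipschitz from $\mathcal E$ to each $C^q(\mathbb S^n)$.

**Singular integrals.** Put $c_\mu=\sup_{x,r}r^{-n}\mu(B(x,r))$. Let $\mathcal K$ be the class of odd $C^2$ functions on $\mathbb R^d\setminus\{0\}$ with $|\nabla^iH(z)|\le|z|^{-n-i}$ for $i=0,1,2$. We identify $H$ with the kernel $H(x-y)$, and treat vector kernels componentwise. We use three known facts.

* **(DT)** If $\mu$ has no atoms and $H\in\mathcal K$, then $\sup_t\|[H]_t\|\lesssim\|\mathcal R_\mu\|$. This is the theorem of Dąbrowski and Tolsa [DT, Corollary 1.4].
* **(NTV)** If $H\in\mathcal K$, then $\|\sup_t|[H]_tf|\|_{L^2(\mu)}\lesssim(c_\mu+\sup_t\|[H]_t\|)\|f\|_{L^2(\mu)}$. See [NTV] or [To, Theorem 2.21]. The linear dependence follows by multiplying $\mu$ by a constant.
* **(Schur)** A kernel bounded by $t(t+|x-y|)^{-d}$ defines an operator of norm $\lesssim c_\mu$.

## 3. Solutions near a Dini point

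The usual energy estimate gives the next lemma with $\delta^{1/2}$ in place of $\delta$. We need the linear bound.

**Lemma 3.1.** *Let $Lu=0$ in a ball $B$ of radius $r$, and let $\bar A\in\mathcal E$. Put $\delta=\langle|A-\bar A|\rangle_B$ and $G=r^{-1}\inf_c\langle|u-c|\rangle_B$. Then*
$$\langle|A-\bar A||\nabla u|\rangle_{B/8}\lesssim\delta G.$$
*Moreover, there is $h$ with $L_{\bar A}h=0$ in $B/8$ and $\langle|u-h|\rangle_{B/8}\lesssim r\delta G$.*

*Proof.* Write $B_s=B(0,s)$, and normalize so that $B=B_1$ and $G=1$. Put $F=(A-\bar A)\nabla u$, so that $L_{\bar A}u=\operatorname{div}F$. Since $A$ is bounded, $\|A-\bar A\|_{L^2(B_1)}\lesssim\delta^{1/2}$. By (2.3), $\|F\|_{L^1(B_{1/2})}\lesssim\delta^{1/2}$.

For $s\le1/2$, let $w_s=\sum_i\partial_i\Theta_{\bar A}*(F_i1_{B_s})$. Then
$$L_{\bar A}(u-w_s)=0\ \text{ in }B_s,\qquad\|w_s\|_{L^1(B_1)}\lesssim\|F\|_{L^1(B_s)}.\tag{3.1}$$
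Set $w=w_{1/2}$ and $h_0=u-w$. Interior estimates for $L_{\bar A}$ give $|\nabla h_0|\lesssim1$ on $B_{1/4}$. On that ball,
$$Lw=\operatorname{div}((A-\bar A)\nabla h_0).$$
Let $v\in W_0^{1,2}(B_{1/4})$ solve the same equation. The energy estimate gives $\|v\|_{W^{1,2}}\lesssim\delta^{1/2}$. Since $L(w-v)=0$ and $\|w-v\|_{L^1(B_{1/4})}\lesssim\delta^{1/2}$, (2.3) yields $\|\nabla w\|_{L^2(B_{1/8})}\lesssim\delta^{1/2}$. Hence, with all norms taken on $B_{1/8}$,
$$\int_{B_{1/8}}|A-\bar A||\nabla u|\le\|A-\bar A\|_1\|\nabla h_0\|_\infty+\|A-\bar A\|_2\|\nabla w\|_2\lesssim\delta.$$
Finally, take $h=u-w_{1/8}$ and apply (3.1). ∎

**Lemma 3.2.** *Suppose that $D(x,r)\le M$ and $Lu=0$ in $B=B(x,r)$. Then $u$ is differentiable at $x$, and*
$$|u(z)-u(x)|\lesssim\frac{|z-x|}r\inf_c\langle|u-c|\rangle_B\qquad(|z-x|<r/4).\tag{3.2}$$
*For every affine function $\ell$,*
$$|\nabla u(x)-\nabla\ell|\lesssim r^{-1}\langle|u-\ell|\rangle_B+D(x,r)|\nabla\ell|.\tag{3.3}$$

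*Proof.* Take $x=0$. Let $\theta\le1/16$ be a power of $1/2$, to be fixed below. Put $s_j=\theta^jr/2$ and $\delta_j=\omega(0,s_j)$. By (2.2), $\sum_j\delta_j\lesssim D(0,r)$.

We construct affine functions $\ell_j$, starting from $\ell_0=\ell$. Write $p_j=\nabla\ell_j$ and $e_j=s_j^{-1}\langle|u-\ell_j|\rangle_{B_{s_j}}$. Apply Lemma 3.1 on $B_{s_j}$ with $\bar A=A_{0,s_j}$, noting that $G\le e_j+|p_j|$. Let $\ell_{j+1}$ be the first-order Taylor polynomial of $h$ at $0$. Interior estimates for $h-\ell_j$ give
$$e_{j+1}\le C_1\theta e_j+C_\theta\delta_j(e_j+|p_j|),\qquad|p_{j+1}-p_j|\le C_1e_j+C_1\delta_j(e_j+|p_j|),$$
with $C_1=C_1(n,\Lambda)\ge1$. Fix $\theta$ with $C_1\theta\le1/2$, and put $y_j=2C_1e_j+\sum_{i<j}|p_{i+1}-p_i|$. Then $y_{j+1}\le y_j+C\delta_j(y_j+|p_0|)$. Therefore
$$y_j\le e^{CD(0,r)}y_0+(e^{CD(0,r)}-1)|p_0|\lesssim e_0+D(0,r)|p_0|.$$
So $p_j$ converges to some $p$ with $|p-p_0|\lesssim e_0+D(0,r)|p_0|$. Since $\delta_j\to0$, the recursion also gives $e_j\to0$.

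If $\ell$ is constant, then $e_j+|p_j|\lesssim e_0$. Applying (2.3) on each $B_{s_j}$ gives (3.2).

The functions $u_j(z)=(u(s_jz)-u(0))/s_j$ are uniformly Hölder on $B_{1/2}$ and vanish at $0$. Modulo constants, they converge to $p\cdot z$ in $L^1(B_1)$. By Arzelà–Ascoli they converge to $p\cdot z$ uniformly on $B_{1/2}$. Thus $u$ is differentiable at $0$ with gradient $p$, and (3.3) follows. ∎

## 4. An expansion of the kernel

Let $X=\{x:D(x,2)\le M\}$. For $k\ge0$, put
$$r_k=2^{-k},\qquad A_k(x)=A_{x,r_k},\qquad\omega_k(x)=\omega(x,r_k),\qquad\sigma_k(x)=\sum_{j\ge0}2^{-|j-k|}\omega_j(x).$$
By (2.1) and (2.2),
$$|A_k-A_{k+1}|\lesssim\omega_k,\qquad\sum_k\omega_k(x)\le\sum_k\sigma_k(x)\lesssim D(x,2).\tag{4.1}$$
The average $\langle|A-A_k(x)|\rangle_{B(x,r_j)}$ is at most a constant times the sum of the $\omega_i(x)$ with $i$ between $j$ and $k$, inclusive. Hence
$$\sum_{j\ge0}2^{-|j-k|}\langle|A-A_k(x)|\rangle_{B(x,r_j)}\lesssim\sigma_k(x).\tag{4.2}$$

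**Proposition 4.1.** *There are Borel matrix functions $P_k$ on $X$, $k\ge0$, with*
$$|P_k(x)|\lesssim1,\qquad|P_k(x)-P_{k+1}(x)|\lesssim\omega_k(x),\qquad\lim_{k\to\infty}P_k(x)=I,\tag{4.3}$$
*such that, whenever $x,y\in X$, $k\ge4$ and $r_k<|x-y|\le2r_k$,*
$$|K(x,y)-P_k(x)H_{A_k(x)}(x-y)|\lesssim\frac{\sigma_k(x)+\sigma_k(y)}{r_k^n}+1.\tag{4.4}$$

*Proof.* Fix $x\in X$, and abbreviate $A_j=A_j(x)$, $\omega_j=\omega_j(x)$ and $L_j=L_{A_j}$. Fix a radial $\eta\in C_c^\infty(B(0,1/2))$ with $0\le\eta\le1$ and $\eta=1$ on $B(0,1/4)$. Put
$$\eta_j(z)=\eta((z-x)/r_j),\qquad U_j=\{z:r_j/4\le|z-x|\le r_j/2\}.$$

*Step 1: $K(x,\cdot)$ as an adjoint solution.* Let $v(z)=K(x,z)\cdot e$ for a unit vector $e$. Apply (3.2) to $\Gamma(\cdot,z)$ on $B(x,|x-z|/2)$ and use (2.5). This gives
$$|t|^{-1}|\Gamma(x+te,z)-\Gamma(x,z)|\lesssim|x-z|^{-n}\qquad(0<8|t|<|x-z|\le4).\tag{4.5}$$
The difference quotients are solutions of the adjoint equation in $z$, and they converge pointwise to $v$. By (2.3), they converge in $W^{1,2}_{\rm loc}(B(x,4)\setminus\{x\})$. So on this punctured ball $v$ is continuous, $L^Tv=0$, and $|v(z)|\lesssim|z-x|^{-n}$. Taking difference quotients in (2.4) gives
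$$\int\nabla v\cdot A\nabla\phi=0\qquad\text{if }\phi\in C_c^\infty(B(x,4))\text{ is constant near }x.\tag{4.6}$$

Cover $U_j$ by boundedly many balls $B/8$, where each $B$ has radius $r_j/8$ and center in $U_j$. On these balls, Lemma 3.1 applies to $v$ and $A^T$ with $G\lesssim r_j^{-d}$. Thus, for every $\bar A\in\mathcal E$,
$$\int_{U_j}|A-\bar A||\nabla v|\lesssim\langle|A-\bar A|\rangle_{B(x,r_j)}.\tag{4.7}$$

*Step 2: definition and variation of $P_j$.* For $\xi\in\mathbb R^d$, put $\psi_j^\xi(z)=\eta_j(z)\,\xi\cdot(z-x)$ and define
$$P_j(x)\xi=\int K(x,z)\,L_j\psi_j^\xi(z)\,dz.$$
This is Borel in $x$, since $K$ is a pointwise limit of difference quotients. In this step and the next, take $|\xi|=1$ and write $\psi_j=\psi_j^\xi$.

The function $L_j\psi_j$ is supported in $U_j$ and is $O(r_j^{-1})$. Hence $|P_j|\lesssim1$. Next, $\psi_j-\psi_{j+1}$ is supported in $U_j\cup U_{j+1}$ and has gradient $O(1)$. By (4.6),
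$$e\cdot(P_j-P_{j+1})\xi=\int\nabla v\cdot(A_j-A)\nabla(\psi_j-\psi_{j+1})+\int v\,(L_j-L_{j+1})\psi_{j+1}.$$
The first integral is $O(\omega_j)$ by (4.7). So is the second, because $(L_j-L_{j+1})\psi_{j+1}$ is supported in $U_{j+1}$ and is $O(\omega_j/r_j)$.

*Step 3: the limit.* Let $w(x')=\int\Gamma(x',z)L_j\psi_j(z)\,dz$. Then $Lw=0$ in $B(x,r_j/4)$. By (4.5) and dominated convergence, $\nabla w(x)=P_j\xi$. By (2.4),
$$w(x')-\psi_j(x')=\int\nabla_z\Gamma(x',z)\cdot(A_j-A(z))\nabla\psi_j(z)\,dz.$$
Let $p=2d/(2d-1)$, so that $p<2$ and $np<d$. Applying (2.3) and (2.5) on dyadic annuli and summing gives
$$\langle|\nabla_z\Gamma(x',\cdot)|^p\rangle_{B(x',r_j)}^{1/p}\lesssim r_j^{-n}.$$
Hölder's inequality now yields $|w-\psi_j|\lesssim r_j\omega_j^{1/(2d)}$ on $B(x,r_j/4)$. On this ball $\psi_j$ is affine with gradient $\xi$. So (3.3) gives
$$|P_j\xi-\xi|\lesssim\omega_j^{1/(2d)}+D(x,r_j)\longrightarrow0.$$
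This completes the proof of (4.3).

*Step 4: a test function with a critical point at $x$.* Let $y$ and $k$ be as in (4.4). Put
$$\Theta=\Theta_{A_k},\qquad\xi=\nabla\Theta(x-y),\qquad\phi(z)=\eta_0(z)\Theta(z-y)-\psi_k^\xi(z).$$
Then $\nabla\phi(x)=0$ and
$$L_k\phi=\delta_y+g-L_k\psi_k^\xi,$$
where $g$ is supported in $U_0$ and $|g|\lesssim1$. With $V=B(y,r_k/64)$, we claim that
$$|\nabla\phi|\lesssim2^{-|j-k|}r_k^{-n}\ \text{ on }U_j\setminus V,\qquad|\nabla\phi(z)|\lesssim|z-y|^{-n}\ \text{ on }V.\tag{4.8}$$
For $j\ge k$, this follows from $\nabla\phi(x)=0$ and the bound $|\nabla^2\phi|\lesssim r_k^{-n-1}$ on $B(x,r_k/2)$. For $j<k$, we have $\nabla\psi_k^\xi=0$ and $|z-y|\gtrsim r_j$ on $U_j\setminus V$, so $|\nabla\phi|\lesssim r_j^{-n}$ there. On $V$ we have $\phi=\Theta(\cdot-y)$. This proves (4.8).

The sets $U_j$ cover $\operatorname{supp}\phi\setminus\{x\}$. By (4.7), (4.8) and (4.2),
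$$\sum_{j\ge0}\int_{U_j\setminus V}|A-A_k||\nabla v||\nabla\phi|\lesssim\sigma_k(x)r_k^{-n}.\tag{4.9}$$

Since $y\in X$, we may apply (3.2) to $v$ on $B(y,r_k/2)$. This gives $|v(z)-v(y)|\lesssim r_k^{-d}|z-y|$ on $B(y,r_{k+3})$. For $j\ge k+3$, Lemma 3.1 then gives
$$\int_{B(y,r_j/8)}|A-A_k||\nabla v|\lesssim(r_j/r_k)^d\langle|A-A_k|\rangle_{B(y,r_j)}.$$
Also $|A_k(x)-A_k(y)|\lesssim\omega_{k-2}(x)\lesssim\sigma_k(x)$ by (2.1). Summing over dyadic annuli around $y$ and using (4.2) at $y$, we get
$$\int_V|A-A_k||\nabla v||\nabla\phi|\lesssim r_k^{-n}\sum_{j\ge k+3}2^{k-j}\langle|A-A_k|\rangle_{B(y,r_j)}\lesssim\frac{\sigma_k(x)+\sigma_k(y)}{r_k^n}.\tag{4.10}$$

*Step 5: conclusion.* We claim that
$$v(y)+\int vg-e\cdot P_k\xi=\int\nabla v\cdot(A_k-A)\nabla\phi.\tag{4.11}$$
Since $|\int vg|\lesssim1$, this identity, (4.9) and (4.10) prove (4.4).

To prove (4.11), modify $\phi$ in two places.

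* Near $y$, replace $\Theta$ by $\Theta*\varrho_\tau$, where $\varrho_\tau$ is a standard mollifier at scale $\tau$ that depends only on $|Sz|$, with $S$ as in (2.6). By the mean value property, this changes $\Theta$ only where $|z|\lesssim\tau$. It replaces $\delta_y$ by $\varrho_\tau(\cdot-y)$.
* Near $x$, subtract $\eta_i(\phi-\phi(x))$ with $i$ large. The new function is constant near $x$. Since $\nabla\phi(x)=0$ and $L_k\phi=0$ near $x$, this adds to $L_k\phi$ a function supported in $U_i$ and bounded independently of $i$. Its integral against $v$ is $O(r_i)$.

For the resulting smooth function $\tilde\phi$, (4.6) gives
$$\int v\,L_k\tilde\phi=\int\nabla v\cdot(A_k-A)\nabla\tilde\phi.$$
The bounds (4.8) hold for $\tilde\phi$ uniformly in small $\tau$ and large $i$. The proofs of (4.9) and (4.10) used no other information about $\phi$, so they supply an integrable majorant. Letting $\tau\to0$ and $i\to\infty$ gives (4.11). ∎

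## 5. Three lemmas on singular integrals

**Lemma 5.1.** *Let $\mu$ be a Radon measure without atoms. Suppose that a Borel vector kernel $\Phi$ satisfies*
$$|\Phi(x,y)|\le a|x-y|^{-n},\qquad\Phi(x,y)\cdot(y-x)\ge a^{-1}|x-y|^{1-n}$$
*for distinct $x,y\in\operatorname{supp}\mu$. Then $c_\mu\le C(n,a)\sup_t\|[\Phi]_t\|$. In particular, $c_\mu\lesssim\|\mathcal R_\mu\|$.*

*Proof.* Let $b=\sup_t\|[\Phi]_t\|<\infty$. Let $Q$ be a half-open cube of side $l$ with $\vartheta(Q):=\mu(Q)/l^n>0$. Divide it into $m^d$ equal cubes, where $m=m(n,a)\ge24$ is large. Let $Q_1$ be one of largest measure. The subcubes within distance $l/16$ of $Q_1$ lie in a half-open cube $Q'\subset Q$ of side $l/4$.

Let $Q_2$ be any of the remaining subcubes, and let $e$ be the unit vector pointing from the center of $Q_1$ to that of $Q_2$. On $Q_1\times Q_2$, the direction of $y-x$ differs from $e$ by $O(1/m)$. Hence $\Phi(x,y)\cdot e\gtrsim l^{-n}$ there. Testing on $1_{Q_2}$ and $e1_{Q_1}$ gives
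$$l^{-n}\mu(Q_1)\mu(Q_2)\lesssim b\,(\mu(Q_1)\mu(Q_2))^{1/2}.$$
Thus $\mu(Q_2)\lesssim b^2l^{2n}/\mu(Q)$. Summing over $Q_2$, we obtain
$$\mu(Q')\ge(1-C_2b^2\vartheta(Q)^{-2})\mu(Q),\qquad C_2=C_2(n,a).$$
If $\vartheta(Q)^2>2C_2b^2$, then $\vartheta(Q')\ge2\vartheta(Q)$. Iterating gives nested cubes with sides tending to zero and measures at least $\mu(Q)\prod_{i\ge0}(1-4^{-i}/2)>0$. Their closures shrink to an atom, a contradiction. So $\vartheta(Q)\lesssim b$ for all $Q$. ∎

In the next two lemmas, $\mu$ is finite and $c_\mu<\infty$. For $\delta>0$, define
$$N(\delta)=c_\mu+\sup\{\|[H]_t\|:H\in\mathcal K,\ t\ge\delta\}.$$
This is finite, being at most $c_\mu+\delta^{-n}\mu(\mathbb R^d)$.

**Lemma 5.2.** *(a) If $H\in\mathcal K$, then $\|\sup_{t\ge\delta}|[H]_tf|\|_{L^2(\mu)}\lesssim N(\delta)\|f\|_{L^2(\mu)}$.*

*(b) If $\bar A\in\mathcal E$, then $N(\delta)\lesssim c_\mu+\sup_{t\ge\delta}\|[H_{\bar A}]_t\|$.*

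*Proof.* (a) The kernel $\tilde H=(1-\eta(\cdot/\delta))H$ belongs to a fixed multiple of $\mathcal K$. For $t\ge\delta$, we have $[\tilde H]_t=[H]_t$. For $t<\delta$, (Schur) gives $\|[\tilde H]_t-[H]_\delta\|\lesssim c_\mu$. Apply (NTV) to $\tilde H$.

(b) For any measure $\nu$ with $c_\nu<\infty$ and any $H\in\mathcal K$,
$$\sup_t\|[H]_t\|_\nu\lesssim c_\nu+\sup_t\|[H_{\bar A}]_t\|_\nu.\tag{5.1}$$
To see this, apply (DT) to the image of $\nu$ under $S$ and the kernel $H\circ S^{-1}$, and use (2.6). Passing between the truncations $|S(x-y)|>t$ and $|x-y|>t$ costs $O(c_\nu)$ by (Schur).

Let $m$ be normalized Lebesgue measure on $B(0,\delta/4)$, and take $\nu=\mu*m$. Then $c_\nu\le c_\mu$, and $\nu$ has density $O(c_\mu/\delta)$. So for $t<\delta$ and $H\in\mathcal K$,
$$\|[H]_t-[H]_\delta\|_\nu\lesssim\frac{c_\mu}\delta\int_{|z|\le\delta}|z|^{-n}\,dz\lesssim c_\mu.\tag{5.2}$$

The maps $(x,u)\mapsto x$ and $(x,u)\mapsto x+u$ push $\mu\times m$ forward to $\mu$ and $\nu$. Pulling a kernel back by a measure-preserving map replaces an operator $T$ by $UTU^*$ with $U$ an isometry, and so preserves its norm. For $t\ge\delta$ and $|w|\le\delta/2$,
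$$|H(z+w)1_{|z+w|>t}-H(z)1_{|z|>t}|\lesssim t(t+|z|)^{-d}.$$
Schur's test on $L^2(\mu\times m)$ therefore gives
$$\big|\,\|[H]_t\|_\nu-\|[H]_t\|_\mu\big|\lesssim c_\mu\qquad(t\ge\delta).\tag{5.3}$$
Estimates (5.2) and (5.3) also hold for $H_{\bar A}$. Combining them with (5.1) proves (b). ∎

Fix $q=2d+2$. For a smooth function $J$, homogeneous of degree $-n$, write $|J|_*=\|J\|_{C^q(\mathbb S^n)}$.

**Lemma 5.3.** *Let $J_j(x,z)$ be Borel in $x$, and smooth, odd and homogeneous of degree $-n$ in $z$. Suppose that $\sum_j|J_j(x,\cdot)|_*\le\beta$ for every $x\in\operatorname{supp}\mu$. Then, for any numbers $t_j\ge\delta$,*
$$\Big\|\sum_j[J_j(x,x-y)]_{t_j}\Big\|\lesssim\beta N(\delta).$$

*Proof.* Let $Y_{l,i}$ be orthonormal spherical harmonics of odd degree $l$, and put $H^{l,i}(z)=|z|^{-n}Y_{l,i}(z/|z|)$. There are $O(l^{n-1})$ of them in degree $l$, and $H^{l,i}\in Cl^{d/2+2}\mathcal K$ (see [St, p. 276]). Expand
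$$J_j(x,\cdot)=\sum_{l,i}a_{j,l,i}(x)H^{l,i}.$$
Integrating by parts $q/2$ times with the spherical Laplacian gives $|a_{j,l,i}(x)|\lesssim l^{-q}|J_j(x,\cdot)|_*$. Hence, pointwise,
$$\Big|\sum_j[J_j(x,x-y)]_{t_j}f\Big|\lesssim\beta\sum_{l,i}l^{-q}\sup_{t\ge\delta}|[H^{l,i}]_tf|.$$
Now use Lemma 5.2(a) and $\sum_ll^{n-1}l^{d/2+2}l^{-q}<\infty$. ∎

## 6. Proof of Theorem A and its corollaries

**Proposition 6.1.** *Let $E=\operatorname{supp}\mu$ have diameter at most $\rho\le1/8$, and suppose that $\beta:=D_\mu(2)\le M$. Fix $x_0\in E$ and put $\bar A=A_{x_0,1}$. Then, for distinct $x,y\in E$,*
$$|K(x,y)-H_{\bar A}(x-y)|\lesssim(\beta+\rho^n)|x-y|^{-n}.\tag{6.1}$$
*If also $c_\mu<\infty$, then*
$$\|[K]_t-[H_{\bar A}]_t\|\lesssim\beta N(\delta)+\rho^nc_\mu\qquad(t\ge\delta>0).\tag{6.2}$$

*Proof.* For $x\in E$, put $G_k(x,z)=P_k(x)H_{A_k(x)}(z)$. By (4.1) and (4.3),
$$\sum_{j\ge4}|G_j(x,\cdot)-G_{j+1}(x,\cdot)|_*\lesssim\beta.\tag{6.3}$$
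The limit of the $G_k$ is $G_\infty(x,\cdot)=H_{A_\infty(x)}$, where $A_\infty(x)=\lim_kA_k(x)$. Since $B(x,r_4)\subset B(x_0,1)$, (2.1) and (4.1) give $|A_\infty(x)-\bar A|\lesssim\beta$. Thus
$$|G_\infty(x,\cdot)-H_{\bar A}|_*\lesssim\beta.\tag{6.4}$$

If $r_k<|x-y|\le2r_k$, then $j\ge k$ holds exactly when $|x-y|>r_j$. Writing $G_k=G_\infty+\sum_{j\ge k}(G_j-G_{j+1})$ in (4.4), we obtain
$$K(x,y)=G_\infty(x,x-y)+\sum_{j\ge4}(G_j-G_{j+1})(x,x-y)\,1_{|x-y|>r_j}+W(x,y),$$
where
$$|W(x,y)|\lesssim1+\sum_{k\ge4}\frac{\sigma_k(x)+\sigma_k(y)}{r_k^n}\,1_{r_k<|x-y|\le2r_k}.$$
With (6.3), (6.4) and (4.1), this proves (6.1).

Apply Lemma 5.3 with truncation $\max(t,r_j)$ for $G_j-G_{j+1}$ and truncation $t$ for $G_\infty-H_{\bar A}$. It gives
$$\|[K-W]_t-[H_{\bar A}]_t\|\lesssim\beta N(\delta).$$

It remains to bound $W$. Let $\mathcal M_\mu$ be the centered maximal operator, which is bounded on $L^2(\mu)$ with a dimensional constant. We have
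$$r_k^{-n}\int_{|x-y|\le2r_k}|f(y)|\,d\mu(y)\lesssim c_\mu\mathcal M_\mu f(x).$$
Integrate the terms containing $\sigma_k(x)$ first in $y$, and those containing $\sigma_k(y)$ first in $x$. By (4.1),
$$\iint|W(x,y)||f(y)||g(x)|\,d\mu(y)\,d\mu(x)\lesssim\mu(E)\|f\|_2\|g\|_2+\beta c_\mu\int(|g|\mathcal M_\mu f+|f|\mathcal M_\mu g)\,d\mu.$$
Since $\mu(E)\le c_\mu\rho^n$, (6.2) follows. ∎

**Proof of Theorem A.** The case $R=\infty$ follows from the finite case by restricting $\mu$ to large balls. So let $R<\infty$. Replacing $A$ by $A(s\,\cdot)$ and $\mu$ by $s^{-n}\mu(s\,\cdot)$ preserves both operator norms and replaces $D_\mu(r)$ by $D_\mu(sr)$. We may therefore rescale.

(a) Assume that $\|\mathcal R_\mu\|<\infty$, and rescale so that $R=1/8$. By (2.2), $D_\mu(2)\le M+2\Lambda\log16$. Lemma 5.1 and (DT) give $N(\delta)\lesssim\|\mathcal R_\mu\|$ for all $\delta$. Since $\|[H_{\bar A}]_\delta\|\lesssim N(\delta)$, (6.2) gives $\|T_\mu\|\lesssim\|\mathcal R_\mu\|$.

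(b) The upper bound follows from (a) and (2.2). For the lower bound, assume that $\|T_\mu\|<\infty$, and rescale so that $\kappa R=2$. We use Proposition 6.1 with $M=1$. The small constants $\varepsilon_0$ and $\rho$ will depend only on $n$ and $\Lambda$.

Let $\mu'\ne0$ be the restriction of $\mu$ to a Borel set of diameter at most $\rho$. By (2.6),
$$H_{\bar A}(x-y)\cdot(y-x)\gtrsim|x-y|^{1-n}.$$
If $\varepsilon_0$ and $\rho$ are small, (6.1) shows that $K$ satisfies the hypotheses of Lemma 5.1 on $\operatorname{supp}\mu'$. Hence $c_{\mu'}\lesssim\|T_{\mu'}\|\le\|T_\mu\|$.

Now form $N(\delta)$ with the measure $\mu'$. Lemma 5.2(b) and (6.2) give
$$N(\delta)\le C\|T_\mu\|+C\varepsilon_0N(\delta).$$
Since $N(\delta)$ is finite, the last term can be absorbed when $\varepsilon_0$ is small. Letting $\delta\to0$, we get
$$c_{\mu'}+\|\mathcal R_{\mu'}\|\lesssim\|T_\mu\|.\tag{6.5}$$

Partition $\mathbb R^d$ into half-open cubes of diameter $\rho/3$. At most $C(n,\Lambda,\kappa)$ of them meet $\operatorname{supp}\mu$. Split a truncated Riesz transform into blocks indexed by pairs $Q,Q'$ of these cubes. If $\operatorname{dist}(Q,Q')\le\rho/3$, apply (6.5) to $\mu|_{Q\cup Q'}$. Otherwise the block has norm at most
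$$(3/\rho)^n(\mu(Q)\mu(Q'))^{1/2}\lesssim\|T_\mu\|,$$
by the growth bound in (6.5). Summing the blocks proves (b). ∎

**Proof of Corollary 1.** Choose $r_0>0$ with $\int_0^{r_0}\omega_A(t)\,dt/t\le\varepsilon_0$. Apply Theorem A(b) with $\kappa=\min(1,r_0/R)$. ∎

**Proof of Corollary 2.** With $\mathcal R$ in place of $T$, and with no hypothesis on $A$, statements (a), (b) and (c) are theorems of David–Semmes and Nazarov–Tolsa–Volberg [DS, NToV1], of Nazarov–Tolsa–Volberg [NToV2], and of Eiderman–Nazarov–Volberg [ENV], respectively. So (a) follows from Theorem A(b).

For (b) and (c), let $X_m=\{x:|x|\le m,\ D(x,1/m)\le\varepsilon_0\}$. These sets are compact by Fatou's lemma, and they cover all Dini points. The measures in (b) and (c) have no atoms. If $\|T_\mu\|<\infty$, Theorem A(b) gives $\|\mathcal R_{\mu|_{X_m}}\|<\infty$ for every $m$.

In (b), each $E\cap X_m$ is therefore rectifiable, and hence so is $E$. In (c), some $\mu|_{X_m}$ is nonzero. By the Lebesgue–Besicovitch theorem it has the same upper and lower densities as $\mu$ almost everywhere on $X_m$. This contradicts [ENV]. ∎

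## 7. Proof of Theorem B

### The building block

Write the radial cutoff $\eta$ of Section 4 as a function of $s=|z|$. For small $\epsilon\in\mathbb R$, put
$$\varphi(s)=se^{\epsilon\eta(s)},\qquad b(s)=\frac{(s^n\varphi'(s))'}{ns^{n-2}\varphi(s)},\qquad Z^\epsilon(z)=(b(|z|)-1)\Big(I-\frac{z\otimes z}{|z|^2}\Big).$$
We have $b=1$ where $\eta$ is locally constant. So $Z^\epsilon$ is smooth, symmetric, supported in $\{1/4\le|z|\le1/2\}$, and satisfies $\|Z^\epsilon\|_{C^1}\lesssim|\epsilon|$. The function $Y=z_i/|z|$ satisfies $\Delta_{\mathbb S^n}Y=-nY$. Therefore
$$\operatorname{div}\big((I+Z^\epsilon)\nabla(\varphi Y)\big)=\big(s^{-n}(s^n\varphi')'-nbs^{-2}\varphi\big)Y=0.\tag{7.1}$$
Thus the components of $e^{\epsilon\eta(z)}z$ are solutions. This map equals $z$ for $|z|\ge1/2$ and $e^\epsilon z$ for $|z|\le1/4$.

### The matrix

Let $m$ be a large integer depending on $n$, and put $\lambda=1/m$. Let $c>0$ be small. Take
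$$\text{(i)}\quad N=m^n,\quad\epsilon_k=-c\varpi(\lambda^k);\qquad\qquad\text{(ii)}\quad N=2m^n,\quad\epsilon_k=c\varpi(\lambda^k).$$
Put $\epsilon_*=c\varpi(1)$, and assume $\epsilon_*\le\log2$. Let $\gamma_k=\exp\sum_{j<k}\epsilon_j$, so that $2^{-k}\le\gamma_k\le2^k$. Since $\varpi$ is not Dini, $\gamma_k\to0$ in case (i) and $\gamma_k\to\infty$ in case (ii).

The ball $B(0,1/4)$ has room for $\gtrsim m^{n+1}$ disjoint balls of radius $2\lambda$. Choose $N$ such balls $B(a_i,2\lambda)$. Let $\mathcal B_k$ consist of the $N^k$ images of $B(0,1)$ under $k$-fold compositions of the maps $z\mapsto a_i+\lambda z$. Let $E$ be the limiting Cantor set, and write $z_B$ for the center of $B$. Define
$$A(z)=I+\sum_{k\ge0}\sum_{B\in\mathcal B_k}Z^{\epsilon_k}\big((z-z_B)/\lambda^k\big).$$

The summands have disjoint supports. Between two points at distance $t$, a summand of generation $k$ changes by at most
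$$Cc\,\varpi(\lambda^k)\min(1,t/\lambda^k)\le Cc\,\varpi(t),$$
by concavity and monotonicity. At most two summands are nonzero at these two points. So for small $c$, the matrix $A$ has modulus $\varpi$ and satisfies $|A-I|\le C\epsilon_*\le1/2$. It is smooth off $E$, so $K(x,y)$ exists classically for $x\notin E$ and $y\ne x$.

### An explicit solution

Define $F_0(z)=z$. Suppose that $F_k$ is affine with derivative $\gamma_kI$ on each $B\in\mathcal B_k$. On each such $B$, set
$$F_{k+1}(z)=F_k(z_B)+\gamma_k\,e^{\epsilon_k\eta((z-z_B)/\lambda^k)}(z-z_B),$$
and put $F_{k+1}=F_k$ elsewhere. Then $F_{k+1}$ is smooth and has derivative $\gamma_{k+1}I$ on $B/4$, which contains the children of $B$.

By (7.1), the components of $F_k$ solve the equation whose matrix includes only the generations below $k$. These matrices converge uniformly to $A$. Since $N\lambda^d\le8^{-d}$,
$$\|F_{k+1}-F_k\|_\infty\le\epsilon_*\gamma_k\lambda^k,\qquad\|\nabla(F_{k+1}-F_k)\|_2^2\lesssim(4\cdot8^{-d})^k.\tag{7.2}$$
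Hence $F_k$ converges uniformly and in $W^{1,2}_{\rm loc}$ to a map $F$ with $LF=0$. We have $F(z)=z$ for $|z|\ge1/2$. Also $\nabla F=\gamma_kI$ on the open set
$$\Omega_k=\bigcup_{B\in\mathcal B_k}\big(B\setminus\overline{B/2}\big).$$

### Case (i)

Let $\mu$ be the probability measure on $E$ that gives mass $N^{-k}=\lambda^{kn}$ to each ball of $\mathcal B_k$. It is $n$-Ahlfors regular.

The centers $a_i$ do not lie in a hyperplane, since comparing $n$-dimensional areas would then give $2^n=N(2\lambda)^n\le4^{-n}$. As $E$ contains a translate of $\{a_1,\dots,a_N\}$, it does not lie in a hyperplane either. By compactness and self-similarity, the numbers
$$\beta_\mu(x,r)^2=\inf_{\Pi\text{ hyperplane}}r^{-n-2}\int_{B(x,r)}\operatorname{dist}(y,\Pi)^2\,d\mu(y)$$
are bounded below by a positive constant for $x\in E$ and $0<r\le1$. For a finite Ahlfors regular measure, boundedness of $\mathcal R_\mu$ implies $\int\!\int_0^1\beta_\mu(x,r)^2\,\frac{dr}r\,d\mu(x)<\infty$ [DT, Theorem 1.2]. Hence $\|\mathcal R_\mu\|=\infty$.

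**Claim.** *Every solution of $Lu=0$ near a point $x\in E$ is differentiable at $x$, with $\nabla u(x)=0$.*

Applied to $u=\Gamma(\cdot,y)$, the claim gives $K(x,y)=0$ for $x\in E$ and $y\ne x$. Thus $T_\mu=0$.

To prove the claim, let $B^k=B(z_k,\lambda^k)$ be the ball of $\mathcal B_k$ containing $x$. Since $\gamma_k$ is decreasing, (7.2) gives
$$|F(z)-F_k(z_k)-\gamma_k(z-z_k)|\le2\epsilon_*\gamma_k\lambda^k\qquad(z\in B^k).\tag{7.3}$$

We use a standard approximation fact. Given $\tau>0$, if $\|A-I\|_\infty$ is small enough, then for every solution $w$ with $|w|\le1$ in a ball $B$ there is a harmonic $h$ with $|h|\le1$ and $|w-h|\le\tau$ on $B/2$. This follows by contradiction from (2.3), the Hölder estimate and Arzelà–Ascoli.

For large $k$, we construct solutions $w_k=u-\alpha_k-p_k\cdot F$ on $B^k$, with $\alpha_k\in\mathbb R$ and $p_k\in\mathbb R^d$, starting from $w_{k_0}=u$. Put $e_k=\lambda^{-k}\sup_{B^k}|w_k|$.

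Approximate $w_k$ by a harmonic function as above. Let $\alpha+\zeta\cdot(z-z_{k+1})$ be the first-order Taylor polynomial of that function at $z_{k+1}$. Since $B^{k+1}\subset B^k/4$, we have $|\zeta|\le Ce_k$ and
$$|w_k-\alpha-\zeta\cdot(z-z_{k+1})|\le(\tau+C\lambda^2)\lambda^ke_k\quad\text{on }B^{k+1},$$
with $C=C(n)$. Define
$$w_{k+1}=w_k-\alpha-\gamma_{k+1}^{-1}\,\zeta\cdot\big(F-F_{k+1}(z_{k+1})\big).$$
By (7.3),
$$e_{k+1}\le(\tau/\lambda+C\lambda+C\epsilon_*)e_k.$$
Choose $m$ large, then $\tau$ small, then $c$ small, so that this factor is at most $1/4$. These choices do not depend on $u$ or $x$.

It follows that $e_k=O(4^{-k})$ and $|p_{k+1}-p_k|\le Ce_k/\gamma_{k+1}=O(2^{-k})$. So the $p_k$ are bounded. By (7.3) again,
$$\operatorname*{osc}_{B^k}u\lesssim\lambda^k(e_k+|p_k|\gamma_k)=o(\lambda^k).$$
Since $B(x,\lambda^k/2)\subset B^k$, the claim follows.

### Case (ii)

Let $\nu_k$ be normalized Lebesgue measure on $\Omega_k$, and put $s=\log N/\log m\in(n,d)$. For $j\le k$, each ball of $\mathcal B_j$ has $\nu_k$-measure $\lambda^{js}$. The density of $\nu_k$ is $O(\lambda^{k(s-d)})$. Hence $\nu_k(B(x,r))\lesssim r^s$, uniformly in $k$.

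Since $\gamma_k\to\infty$, we can choose weights $\pi_k\ge0$ with $\sum_k\pi_k\le1$ and $\sum_k\pi_k\gamma_k^2=\infty$. Let
$$\mu=1_{\{2\le|y|\le3\}}\,dy+\sum_k\pi_k\nu_k.$$
This measure has compact support, satisfies $\mu(E)=0$, and obeys $\mu(B(x,r))\lesssim\min(r^s,1)\le r^n$. Since $s>n$, we have $\sup_x\int|x-y|^{-n}\,d\mu(y)<\infty$. Schur's test gives $\|\mathcal R_\mu\|<\infty$.

Choose $\chi\in C_c^\infty(B(0,3))$ with $\chi=1$ on $B(0,2)$. Let $u=\chi F^1$, where $F^1$ is the first component of $F$. Then $g=Lu=-\Delta(\chi z_1)$ is smooth and supported in $\{2\le|z|\le3\}$.

Let $x\notin E$. Both $A$ and $u$ are smooth near $x$, and $u$ is a compactly supported $W^{1,2}$ function. So (2.4) extends to $u$ by density, and we may test $Lu=g$ against $\Gamma(x,\cdot)$. This gives $u(x)=\int\Gamma(x,y)g(y)\,dy$. Differentiating at $x\in\Omega_k$, we find for every $t<1$ that
$$[K]_tg(x)=\int K(x,y)g(y)\,dy=\nabla F^1(x)=(\gamma_k,0,\dots,0).$$
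Thus $g\in L^2(\mu)$, while $\|[K]_tg\|_{L^2(\mu)}^2\ge\sum_k\pi_k\gamma_k^2=\infty$. This proves (ii) and completes the proof of Theorem B. ∎
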